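\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\des}{\mathrm{des}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\schubert}{\mathfrak{S}}
\newcommand{\key}{\kappa}
\newcommand{\fund}{\mathfrak{F}}
\newcommand{\nil}{\mathcal{N}}

\begin{document}

\title[Key positivity one column at a time]{Key positivity of Schubert polynomials,\\ one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, elementary proof that Schubert polynomials are key positive. Three identities in the nilplactic algebra and an induction on flags expand the Fomin--Stanley product into key polynomials, indexed by increasing tableaux that are built one column at a time. We deduce that each Coxeter--Knuth class generates a single key polynomial, and so obtain Assaf's formula for the expansion in terms of yamanouchi reduced expressions.
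\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%

The \emph{Schubert polynomials} of Lascoux and Sch{\"u}tzenberger \cite{LS82} and the \emph{key polynomials} of Demazure \cite{Dem74} are two bases of the polynomial ring, each containing the Schur polynomials. Lascoux and Sch{\"u}tzenberger \cite{LS89,LS90} discovered that the first expands nonnegatively in the second. Assaf \cite[Theorem~3.33]{Ass17} gave the theorem the following form: the reduced expressions for a permutation fall into classes, each class generates one key polynomial, and the index of that polynomial is the weak descent composition of a distinguished \emph{yamanouchi} member of the class. This is the statement that we prove here.

Most proofs transport reduced expressions to a tableau model for key polynomials. Reiner and Shimozono \cite{RS95} do so with the insertion of Edelman and Greene \cite{EG87} and the theory of left and right keys, a method extended to $K$-theory by Shimozono and Yu \cite{SY23} and by Orelowitz and Yu \cite{OY23}. Assaf \cite{Ass17} uses a local criterion, weak dual equivalence, whose hypotheses are checked in part by computer; she later gave an insertion algorithm \cite{Ass21}. Assaf and Schilling \cite{ASc18} and Gold, Mili{\'c}evi{\'c} and Sun \cite{GMS24} construct Demazure crystals. A different route starts from Magyar's formula \cite{Mag98}, which builds a Schubert polynomial using Demazure operators and multiplication by monomials $x_1\cdots x_r$; see also \cite{RS98}. The difficulty then lies in proving that $x_1\cdots x_r$ times an arbitrary key polynomial is key positive.

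In this paper, we alternate the same two operations as Magyar, but we arrange to multiply by $x_1\cdots x_r$ only when the other factor involves no variable beyond $x_r$. In that case, the product is plainly a single key polynomial. We start from the product of Fomin and Stanley \cite{FS94}, whose $i$th factor records a row of letters that are at least $i$, and we allow these lower bounds to vary. When two adjacent rows have the same bound, a Demazure operator lets us raise one of the bounds. Otherwise, we split the sum according to whether a row attains its bound. Eventually the nonempty rows are the first $r$, and each begins with a prescribed letter. These letters factor out as the first column of a tableau, leaving $x_1\cdots x_r$ times a product of the original kind in only $r$ variables.

The ingredients have precedents. Fomin and Greene \cite{FG98} used such products in the nilplactic algebra to prove Schur positivity, and Kirillov \cite[\S5.2]{Kir16} studied their expansions over tableaux. Induction on flags by divided differences goes back to Wachs \cite{Wac85}, and Demazure operators are used to change flags in \cite{RS95,SY23}. What we have not found elsewhere is the column-by-column expansion of Proposition~\ref{prop:column} and Theorem~\ref{thm:flag}.

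The argument needs no key tableaux, left keys, crystals or computer verification, and it neither uses nor reproves the general criterion of \cite{Ass17}. Beyond definitions, we assume only the three basic properties of key polynomials listed in \S\ref{sec:key}. Section~\ref{sec:positive} proves key positivity, with a tableau rule for the coefficients, and involves no insertion. Section~\ref{sec:yam} passes to yamanouchi reduced expressions. That step needs the classical fact that a Coxeter--Knuth class contains at most one tableau, and we include a proof of this as well.

%
\section{Generating polynomials for reduced expressions}
%

\subsection{Schubert polynomials}

Fix $N$, and consider words in the letters $1,\ldots,N$. A word $\rho=\rho_1\cdots\rho_\ell$ is a \emph{reduced expression} for $w\in S_{N+1}$ if $w=s_{\rho_\ell}\cdots s_{\rho_1}$ and $w$ has $\ell$ inversions. Write $R(w)$ for the set of these words.

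For a weak composition $a$, let $\flatten(a)$ be its sequence of nonzero parts, and write $c\geq a$ if $c_1+\cdots+c_k\geq a_1+\cdots+a_k$ for all $k$. The \emph{fundamental slide polynomial} $\fund_a$ of \cite{ASe17} is the sum of $x^c$ over all $c\geq a$ such that $\flatten(c)$ refines $\flatten(a)$.

\begin{definition}[see \cite{Ass17}]
  Cut a reduced expression $\rho$ into maximal increasing runs $\rho^{(k)}|\cdots|\rho^{(1)}$. Let $r_k=\min\rho^{(k)}$, and let $r_i=\min(\min\rho^{(i)},\,r_{i+1}-1)$ for $i<k$. If $r_1\leq0$, then $\rho$ is \emph{virtual}, and we put $\fund_{\des(\rho)}=0$. Otherwise, the \emph{weak descent composition} $\des(\rho)$ has the length of $\rho^{(i)}$ in position $r_i$ and zeros elsewhere. The \emph{Schubert polynomial} of $w$ is
  \begin{equation}
    \schubert_w=\sum_{\rho\in R(w)}\fund_{\des(\rho)}.
    \label{e:schubert}
  \end{equation}
\end{definition}

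For example, only two reduced expressions for $42153$ are not virtual, namely $4|2|123$ and $24|123$, and so $\schubert_{42153}=\fund_{(3,1,0,1)}+\fund_{(3,2,0,0)}$.

Equation \eqref{e:schubert} is the formula of Billey, Jockusch and Stanley \cite{BJS93}, because
\begin{equation}
  \fund_{\des(\rho)}=\sum_t x_{t_1}\cdots x_{t_\ell},
  \label{e:compatible}
\end{equation}
summed over all $t_1\geq\cdots\geq t_\ell\geq1$ with $t_j\leq\rho_j$ for all $j$ and with $t_j>t_{j+1}$ whenever $\rho_j>\rho_{j+1}$. Indeed, the strict inequalities are the refinement condition on the exponent $c$ of the monomial. Given these, the bounds $t_j\leq\rho_j$ are equivalent to having $t_j\leq r_i$ throughout each run $\rho^{(i)}$, which is the condition $c\geq\des(\rho)$.

\subsection{Key polynomials}
\label{sec:key}

The \emph{Demazure operator} $\pi_i$ is given by
\[
  \pi_i f=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}},
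\]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. It commutes with multiplication by polynomials symmetric in $x_i,x_{i+1}$, and it satisfies $\pi_i(1)=1$ and $\pi_i(x_{i+1})=0$.

\begin{definition}[\cite{Dem74,LS90}]
  The \emph{key polynomial} $\key_a$ is $x^a$ if $a$ is weakly decreasing, and is $\pi_i\key_{s_ia}$ if $a_i<a_{i+1}$. Trailing zeros of $a$ play no role.
\end{definition}

For example, $\key_{(3,1,0,1)}=\pi_3(x_1^3x_2x_3)=x_1^3x_2x_3+x_1^3x_2x_4$. We use the following standard properties; see \cite{RS95}.
\begin{enumerate}
\item[(K1)] $\pi_i\key_a$ equals $\key_{s_ia}$ if $a_i>a_{i+1}$, and equals $\key_a$ otherwise.
\item[(K2)] If $a\in\mathbb{N}^r$, then $x_1\cdots x_r\,\key_a=\key_{(a_1+1,\ldots,a_r+1)}$.
\item[(K3)] The lexicographically least exponent in $\key_a$ is $a$, and $x^a$ has coefficient $1$.
\end{enumerate}
The first follows from the definition and $\pi_i^2=\pi_i$, and the second holds because $x_1\cdots x_r$ commutes with $\pi_1,\ldots,\pi_{r-1}$. The third is the usual triangularity, visible in Kohnert's rule \cite{Koh91}, and is needed only for Theorem~\ref{thm:main}.

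\subsection{The nilplactic algebra}

The \emph{Coxeter--Knuth moves} \cite{EG87} act on three consecutive letters of a reduced expression by
\[
  jik\leftrightarrow jki,\qquad ikj\leftrightarrow kij\qquad(i<j<k),\qquad\qquad iki\leftrightarrow kik\qquad(k=i+1).
\]
They partition $R(w)$ into \emph{classes}. These moves are the involutions $\mathfrak{d}_i$ of \cite{Ass17}, so the classes are the weak dual equivalence classes of that paper.

The \emph{nilplactic algebra} $\nil$ has a $\mathbb{Z}$-basis consisting of all classes, for all $w\in S_{N+1}$. The product of two classes is the class of the concatenation if that is reduced, and is $0$ otherwise. If $u_i$ denotes the class of the letter $i$, then
\begin{align}
  u_ju_iu_k&=u_ju_ku_i, & u_iu_ku_j&=u_ku_iu_j && (i<j<k), \label{e:knuth}\\
  u_i^2&=0, & u_iu_ku_i&=u_ku_iu_k && (i<k), \label{e:nil}
\end{align}
where both sides of the last relation vanish unless $k=i+1$. We work with polynomials in central variables with coefficients in $\nil$, and the $\pi_i$ act on the variables. Put
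\[
  h_i(x)=1+xu_i,\qquad A_m(x)=h_m(x)h_{m+1}(x)\cdots h_N(x),\qquad A_{N+1}(x)=1.
\]
Thus $A_m(x)$ generates the increasing words with letters at least $m$.

\begin{definition}
  A \emph{flag} is a sequence $\phi=(\phi_1\leq\cdots\leq\phi_n)$ in $\{1,\ldots,N+1\}$. Its \emph{product} is
  \[
    Z_\phi=A_{\phi_n}(x_n)\cdots A_{\phi_2}(x_2)A_{\phi_1}(x_1).
  \]
\end{definition}

The flag $(1,2,\ldots,N)$ gives the Fomin--Stanley product. Multiplying it out and comparing with \eqref{e:compatible}, we find
\begin{equation}
  Z_{(1,\ldots,N)}=\sum_{C}\Big(\sum_{\rho\in C}\fund_{\des(\rho)}\Big)\,C,
  \label{e:FS}
\end{equation}
where $C$ runs over all classes.

%
\section{Key positivity of Schubert polynomials}
%
\label{sec:positive}

\subsection{Three identities}

The first identity is known \cite{FG98}, and the calculation below is adapted from that source.

\begin{lemma}
  The product $A_m(x)A_m(y)$ is symmetric in $x$ and $y$.
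  \label{lem:commute}
\end{lemma}

\begin{proof}
  We prove this for every $H=h_ih_{i+1}\cdots h_k$, by induction on the number of factors. The empty product is trivial, and $h_i(x)h_i(y)=h_i(x+y)$. In particular, each $h_i(x)$ is invertible.

  For $i<k$, write $H=h_iMh_k$, and set $L=h_iM$, $K=Mh_k$ and $\delta=u_ku_i-u_iu_k$. Then $h_k(x)h_i(y)=h_i(y)h_k(x)+xy\delta$, and $M(x)\delta=\delta=\delta M(y)$ by \eqref{e:knuth}. Hence
  \[
    H(x)H(y)=L(x)h_i(y)\,h_k(x)K(y)+xy\,h_i(x)\,\delta\,h_k(y).
  \]
  The first term equals $L(x)L(y)\big(M(x)M(y)\big)^{-1}K(x)K(y)$, which is symmetric by induction. By \eqref{e:nil}, we have $u_i\delta=\delta u_k$ and so $u_i\delta u_k=0$. Thus the second term equals $xy\big(\delta+(x+y)u_i\delta\big)$, which is also symmetric.
\end{proof}

The second identity is an isobaric version of a computation in \cite{FS94}.

\begin{lemma}
  For $m\leq N$, we have $A_m(x_{i+1})A_m(x_i)=\pi_i\big(A_{m+1}(x_{i+1})A_m(x_i)\big)$.
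  \label{lem:raise}
\end{lemma}

\begin{proof}
  The left side, say $S$, is symmetric in $x_i,x_{i+1}$ by Lemma~\ref{lem:commute}. The right side is $\pi_i\big((1-x_{i+1}u_m)S\big)$, and this is $S$ because $\pi_i(1)=1$ and $\pi_i(x_{i+1})=0$.
\end{proof}

For the third, let $B_m(x)=xu_mA_{m+1}(x)$ generate the increasing words that begin with $m$, so that
\begin{equation}
  A_m(x)=A_{m+1}(x)+B_m(x).
  \label{e:split}
\end{equation}
A \emph{column} is a possibly empty sequence of letters $p=(p_1<\cdots<p_r)$. We attach to it the flag $p+1=(p_1+1,\ldots,p_r+1)$ and the elements
\[
  u_p=u_{p_r}\cdots u_{p_1},\qquad T_p=B_{p_r}(x_r)\cdots B_{p_1}(x_1).
\]

\begin{lemma}
  For a column $p$ of length $r$, we have $T_p=x_1\cdots x_r\,u_p\,Z_{p+1}$.
  \label{lem:peel}
\end{lemma}

\begin{proof}
  If $i<j<k_1<\cdots<k_s$, then the first relation in \eqref{e:knuth} moves $i$ leftward, one step at a time, from $jk_1\cdots k_si$ to $jik_1\cdots k_s$. Therefore
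  \begin{equation}
    u_jA_m(x)u_i=u_ju_iA_m(x)\qquad(i<j<m).
    \label{e:slide}
  \end{equation}
  The lemma is trivial for $r=0$. For $r>0$, induction gives
  \[
    T_p=x_1\cdots x_r\;u_{p_r}A_{p_r+1}(x_r)\,u_{p_{r-1}}\cdots u_{p_1}\,Z_{(p_1+1,\ldots,p_{r-1}+1)},
  \]
  and \eqref{e:slide} carries $A_{p_r+1}(x_r)$ past $u_{p_{r-1}},\ldots,u_{p_1}$ in turn.
\end{proof}

\subsection{Increasing tableaux}

Say that a column $(p_1<\cdots<p_r)$ \emph{fits} a flag $(\phi_1,\ldots,\phi_n)$ if $r\leq n$ and $p_i\geq\phi_i$ for all $i\leq r$.

\begin{proposition}
  For a flag $\phi$ of length $n$, we have
  \begin{equation}
    Z_\phi=\sum_{p\ \mathrm{fits}\ \phi}\pi_{\phi,p}(T_p),
    \label{e:column}
  \end{equation}
  where each $\pi_{\phi,p}$ is a possibly empty product of operators among $\pi_1,\ldots,\pi_{n-1}$.
  \label{prop:column}
\end{proposition}

\begin{proof}
  We construct the operators by induction on $\sum_i(N+1-\phi_i)$. If this is $0$, then $Z_\phi=1$ and only the empty column fits; we take the empty product.

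  Suppose that $\phi_i=\phi_{i+1}\leq N$ for some $i$, and take the largest such $i$. Adding $1$ to $\phi_{i+1}$ gives a flag $\phi'$, and $Z_\phi=\pi_iZ_{\phi'}$ by Lemma~\ref{lem:raise}. Since columns increase strictly, the same columns fit $\phi$ and $\phi'$. We take $\pi_{\phi,p}=\pi_i\pi_{\phi',p}$.

  Otherwise $\phi_1\leq N$, and $\phi_1<\phi_2$ if $n\geq2$. By \eqref{e:split},
  \[
    Z_\phi=Z_{(\phi_1+1,\phi_2,\ldots,\phi_n)}+Z_{(\phi_2,\ldots,\phi_n)}(x_2,\ldots,x_n)\,B_{\phi_1}(x_1).
  \]
  Apply the induction hypothesis to the two flags on the right. The first supplies the terms of \eqref{e:column} for the columns that do not begin with $\phi_1$. For the second, the operators that arise are products of $\pi_2,\ldots,\pi_{n-1}$, which commute with right multiplication by $B_{\phi_1}(x_1)$. It therefore supplies the terms for the columns $(\phi_1,q)$ such that $q$ fits $(\phi_2,\ldots,\phi_n)$, and these are all of the remaining columns.
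\end{proof}

An \emph{increasing tableau} is a filling of a Young diagram by letters that increase strictly along rows and up columns. Equivalently, it is a sequence $P=(p^{(1)},\ldots,p^{(m)})$ of nonempty columns in which each $p^{(k+1)}$ fits $p^{(k)}+1$. We allow the empty tableau, and regard its first column as empty. Reading the columns downward, from left to right, gives $\word(P)$. The element $u_P=u_{p^{(1)}}\cdots u_{p^{(m)}}$ is the class of this word if the word is reduced, and is $0$ otherwise.

\begin{definition}
  Let $P$ be an increasing tableau whose first column $p$ fits $\phi$. If $P$ is empty, set $\key_{\phi,P}=1$. Otherwise, let $r$ be the length of $p$, let $P'$ consist of the remaining columns, and set
  \[
    \key_{\phi,P}=\pi_{\phi,p}\big(x_1\cdots x_r\,\key_{p+1,P'}\big).
  \]
  \label{def:key-P}
\end{definition}

\begin{theorem}
  For a flag $\phi$ of length $n$, each $\key_{\phi,P}$ equals $\key_a$ for some $a\in\mathbb{N}^n$, and
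  \begin{equation}
    Z_\phi=\sum_P\key_{\phi,P}\,u_P,
    \label{e:flag}
  \end{equation}
  summed over the increasing tableaux whose first column fits $\phi$.
  \label{thm:flag}
\end{theorem}

\begin{proof}
  For the first claim, use induction on the number of columns. The flag $p+1$ has length $r$, so $\key_{p+1,P'}$ is a key polynomial indexed by $\mathbb{N}^r$. By (K2), so is its product with $x_1\cdots x_r$. By (K1), applying $\pi_{\phi,p}$ then gives a key polynomial indexed by $\mathbb{N}^n$.

  For the second, Proposition~\ref{prop:column} and Lemma~\ref{lem:peel} give
  \[
    Z_\phi=1+\sum_{\substack{p\ \mathrm{fits}\ \phi\\ p\ \mathrm{nonempty}}}u_p\,\pi_{\phi,p}\big(x_1\cdots x_r\,Z_{p+1}\big),
  \]
  where $r$ is the length of $p$. Each flag $p+1$ here has first entry greater than $\phi_1$. By downward induction on $\phi_1$, we may expand $Z_{p+1}$ by \eqref{e:flag}, and the result is \eqref{e:flag} for $\phi$.
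\end{proof}

Every column fits the flag $\phi=(1,\ldots,N)$. For this flag, write $\key_{\phi,P}=\key_{a(P)}$. Comparing coefficients in \eqref{e:FS} and \eqref{e:flag} proves key positivity.

\begin{corollary}
  For every class $C$ and every permutation $w$, we have
  \begin{equation}
    \sum_{\rho\in C}\fund_{\des(\rho)}=\sum_{\word(P)\in C}\key_{a(P)}
    \qquad\text{and}\qquad
    \schubert_w=\sum_{\word(P)\in R(w)}\key_{a(P)},
    \label{e:positive}
  \end{equation}
  where $P$ runs over increasing tableaux.
  \label{cor:positive}
\end{corollary}

For example, Figure~\ref{fig:tableaux} shows the two increasing tableaux for $42153$, with Definition~\ref{def:key-P} unwound beneath each. We obtain $\schubert_{42153}=\key_{(3,1,0,1)}+\key_{(3,2,0,0)}$.

\begin{figure}[ht]
  \[
    \begin{array}{c@{\hskip 4em}c}
      \begin{array}{ccc}4&&\\2&&\\1&2&3\end{array} &
      \begin{array}{ccc}&&\\2&4&\\1&2&3\end{array} \\ \\
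      \pi_3(x_1x_2x_3\cdot x_1\cdot x_1)=\key_{(3,1,0,1)} &
      \pi_3(x_1x_2\cdot x_1x_2\cdot x_1)=\key_{(3,2,0,0)}
    \end{array}
  \]
  \caption{\label{fig:tableaux}The increasing tableaux with words $42123$ and $21423$, and their key polynomials.}
\end{figure}

%
\section{Yamanouchi reduced expressions}
%
\label{sec:yam}

\subsection{Coxeter--Knuth classes}

The next lemma, due to Edelman and Greene \cite{EG87}, shows that the first identity in \eqref{e:positive} has at most one term on the right. It makes no reference to polynomials, and a reader who knows it may skip to \S\ref{sec:formula}. The proof is theirs in spirit, and needs only one row of their insertion.

\begin{lemma}[\cite{EG87}]
  For each class $C$, at most one increasing tableau has its word in $C$.
  \label{lem:unique}
\end{lemma}

\begin{proof}
  Reversal preserves the moves, so we reverse all words. The word of a tableau is now $p^{(m)}\cdots p^{(1)}$, with each column written as an increasing word.

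  Let $p$ be an increasing word and $i$ a letter such that $pi$ is reduced. Note that $i\in p$ forces $i+1\in p$. \emph{Insert} $i$ into $p$ as follows. If no letter of $p$ exceeds $i$, append $i$. Otherwise, \emph{bump} the least letter $y>i$ of $p$: replace $y$ by $i$ if $i\notin p$, and leave $p$ unchanged if $i\in p$. If $p'$ is the result, then $pi$ and $yp'$ differ by commutations and at most one braid relation. We may therefore insert the letters of a reduced expression $\rho$ successively, starting from the empty word. This produces an increasing word $p(\rho)$ and a reduced word $\rho^*$ of bumped letters.

  Inserting $p^{(k)}$ into $p^{(k+1)}$ bumps the letters of $p^{(k+1)}$ in order and leaves $p^{(k)}$. So the word $\rho$ of a tableau has $p(\rho)=p^{(1)}$ and $\rho^*=p^{(m)}\cdots p^{(2)}$. By induction on length, it suffices to show that a move on any $\rho$ preserves $p(\rho)$ and changes $\rho^*$ by at most a move.

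  Let $p$ be the increasing word just before the three letters of the move are inserted. Append $N+2,N+3,N+4$ to $p$, so that all three insertions bump. This is harmless, since erasing these letters recovers the true process and turns a move into a move or an equality. Let $i<k$ be the least and greatest letters in the move.

  Suppose first that the move transposes $i$ and $k$, and that the increasing word has a letter strictly between them when this pair is reached. This always holds for $jik\leftrightarrow jki$, as $j$ has just been inserted. The insertions of $i$ and $k$ then involve disjoint parts of the word, and so commute. Hence both sides end with the same word, and $i,j,k$ bump the same letters $i',j',k'$ on both sides. Now, after a letter $v$ bumps $v'$, the word contains $v$, and its next letter is at least $v'$, with equality only if $v'=v+1$. So if the next letter inserted is smaller than $v$, it bumps a letter smaller than $v'$, and if it is larger than $v$, it bumps a letter larger than $v'$. As $j$ is adjacent to $i$ on one side and to $k$ on the other, we get $i'<j'<k'$, and the bumped words differ by a move.

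  In the remaining cases, the move is $ikj\leftrightarrow kij$ or $iki\leftrightarrow kik$, and $p$ has no letter strictly between $i$ and $k$. Let $y<z$ be the two least letters of $p$ exceeding $i$. Then $y\geq k$, and $y=k$ forces $z=k+1$. If $i\in p$, then $y=k=i+1$ and $p$ never changes. If $i\notin p$, then only the pair $yz$ changes, and on the two sides it evolves as
  \[
    yz\to iz\to ik\to ij\qquad\text{and}\qquad yz\to kz\to iz\to ij,
  \]
  where $j$ stands for $k$ in the case of $iki\leftrightarrow kik$. Either way, both sides end with the same word. The bumped words are $yzk$ and $ykz$ if $y>k$, and are $kzk$ and $zkz$ if $y=k$, so again they differ by a move.
\end{proof}

\subsection{The yamanouchi formula}
\label{sec:formula}

\begin{definition}
  A non-virtual reduced expression $\rho$ is \emph{yamanouchi} if no non-virtual member of its class has a lexicographically smaller weak descent composition.
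  \label{def:yam}
\end{definition}

For example, the yamanouchi reduced expressions for $42153$ are $42123$ and $24123$. The second is one move away from the tableau word $21423$.

\begin{theorem}
  Every class $C$ contains exactly one yamanouchi reduced expression $\rho$, and $\sum_{\sigma\in C}\fund_{\des(\sigma)}=\key_{\des(\rho)}$. Consequently, for every permutation $w$,
  \begin{equation}
    \schubert_w=\sum_{\substack{\rho\in R(w)\\ \rho\ \mathrm{yamanouchi}}}\key_{\des(\rho)}=\sum_a c_{w,a}\,\key_a,
  \end{equation}
  where $c_{w,a}$ counts the yamanouchi $\rho\in R(w)$ with $\des(\rho)=a$.
  \label{thm:main}
\end{theorem}

\begin{proof}
  If the words in $C$ have length $\ell$, then $C$ has nonzero coefficient in $Z_\phi$ for the flag $\phi=(1,\ldots,1)$ of length $\ell$, since we may take one letter from each factor. By Theorem~\ref{thm:flag}, some increasing tableau $P$ has its word in $C$, and $P$ is unique by Lemma~\ref{lem:unique}. Corollary~\ref{cor:positive} now gives $\sum_{\sigma\in C}\fund_{\des(\sigma)}=\key_{a(P)}$.

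  By definition, $\fund_a$ is $x^a$ plus monomials with lexicographically larger exponents. So the least exponent on the left is the least weak descent composition in $C$, and its coefficient is the number of yamanouchi members of $C$. By (K3), that composition is $a(P)$ and that number is $1$. Summing over the classes in $R(w)$ completes the proof.
\end{proof}

\begin{remark}
  Definition~\ref{def:yam} selects the same words as \cite[Definition~3.32]{Ass17}, so Theorem~\ref{thm:main} contains \cite[Theorem~3.33]{Ass17}. In that paper, a class is matched with the standard key tableaux of some shape $a$ by a $\des$-preserving bijection, so that the class generates $\key_a$. Its yamanouchi member is the one matched with the unique tableau having weak descent composition $a$. By (K3), this is the member with least weak descent composition.

  When there are virtual words, the bijection in \cite{Ass17} is built after adding a constant $m$ to all letters. This does not affect which member is least. The shift prepends $m$ zeros to $\des(\rho)$ if $\rho$ is not virtual, whereas a virtual word either stays virtual or acquires a nonzero part among the first $m$.
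\end{remark}

\end{document}
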